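\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf 0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{One Gadget Suffices for the $\exists\rr$-hardness of the\\ Point-Boundary Art Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stade's theorem that the point-boundary art gallery problem is $\exists\rr$-complete. In this problem, guards may stand anywhere in a simple polygon and have to see all of its boundary.

Our polygon is a rectangle with convex pockets attached to its floor and ceiling. Pockets in the floor impose linear inequalities on the reciprocals of the guards' distances to the floor, and pockets in the ceiling do the same for the distances to the ceiling. These two linear systems together are already $\exists\rr$-hard. The reduction therefore needs one constraint gadget and its mirror image, and has no copy or inversion gadgets. It also proves the $\exists\rr$-hardness of the classical art gallery problem.
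\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Art gallery problem}

Let $P$ be a closed simple polygon with rational vertices. Two points of $P$ \emph{see} each other if the segment joining them lies in $P$. Given $P$ and an integer $\kappa$, Klee's art gallery problem (see O'Rourke \cite{ORourke}) is to decide whether at most $\kappa$ points of $P$, called \emph{guards}, can be chosen so that each point of $P$ is seen by one of them.

\subsection{The complexity class $\exists\rr$}

A decision problem belongs to $\exists\rr$ if it has a polynomial-time many-one reduction to the following question: given a Boolean combination of polynomial equations and inequalities with integer coefficients, do some real numbers satisfy it? The class contains NP, and Canny \cite{Canny} placed it inside PSPACE.

\subsection{Art gallery variants}

In the terminology of Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi \cite{AKLSZ}, the name of a variant says first where the guards may stand and then what they have to see. Klee's problem is the \emph{point-point} variant. We study the following one.

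\begin{definition}
The \emph{point-boundary art gallery problem} is to decide, given $P$ and $\kappa$, whether at most $\kappa$ points of $P$ together see every point of the boundary of $P$.
\end{definition}

Abrahamsen, Adamaszek and Miltzow \cite{AAM} proved that the point-point and boundary-point variants are $\exists\rr$-complete. Stade \cite{Stade} proved the same for the point-boundary variant, and later showed that the boundary-boundary variant is in NP \cite{StadeNP}.

The proof in \cite{Stade} is the simplest one that we know of, for either the point-boundary or the point-point variant, and it is the one recommended in Miltzow's recent lecture notes \cite{Notes}. Meijer, Miltzow, Ockenfels and Stojakovi\'c \cite{Birds} have a short $\exists\rr$-hardness proof for a related problem about mutually invisible points, but it uses holes in the polygon to keep the gadgets apart.

\subsection{Our results}

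We give a new proof of the main theorem of \cite{Stade}.

\begin{theorem}[Stade \cite{Stade}]\label{thm:main}
Deciding whether $\kappa$ point guards can see the whole boundary of a simple polygon is $\exists\rr$-complete.
\end{theorem}

The reduction in \cite{Stade} has two inversion gadgets and two addition gadgets, each in a chamber of its own. Values are carried to these chambers by a system of copy nooks, and a substantial part of the proof goes into arranging that system. We need none of the chambers, inversion gadgets or copy nooks, because of two observations.

First, there are projective coordinates in which visibility through the openings in one straight wall is described by linear inequalities. In these coordinates a nook with any desired positive coefficient can be written down directly, and three nooks make a linear constraint on guards that stand in the main room. Second, two opposite walls give two different coordinate systems, and the change between them is an inversion. So no gadget has to produce a nonlinear constraint.

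Several ingredients come from earlier work. Confining guards by wedges is from \cite{AAM}, and the use of three wedges for a segment is due to Bertschinger, El Maalouly, Miltzow, Schnider and Weber \cite{BEMSW}. Stade and Tucker-Foltz \cite{STF} used a rectangle with convex pockets, including nooks shared by two guards, to prove topological universality. A free guard that shares one nook with each of three other guards is the principle of the addition gadgets of \cite{Stade}, which build on those of \cite{AAM}. Stade verifies them with a projective map that sends three opening points to infinity, and our coordinates apply that idea to a whole wall. Scaling variables into a tiny range and obtaining squares from reciprocals are standard steps \cite{AAM,MS}.

We use two results without proof: the hardness of ETR-INV (Theorem~\ref{thm:inv}), which is also the starting point of \cite{Stade}, and a general criterion for membership in $\exists\rr$ (Theorem~\ref{thm:verify}). Section~\ref{sec:harm} rewrites ETR-INV as a pair of linear systems. Section~\ref{sec:arrange} lays out the polygon, Section~\ref{sec:nooks} constructs the nooks, and Section~\ref{sec:gadget} assembles the gadget and proves Theorem~\ref{thm:main}.

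\section{ETR-HARM}\label{sec:harm}

\begin{definition}[ETR-INV]
An instance is a finite list of equations, each of the form $x=1$, $x+y=z$ or $xy=1$. The question is whether they have a common solution with every variable in $[\frac12,2]$.
\end{definition}

\begin{theorem}[Abrahamsen, Adamaszek and Miltzow \cite{AAM}]\label{thm:inv}
ETR-INV is $\exists\rr$-complete.
\end{theorem}

For $X>-1$, define the \emph{conjugate} $X^*$ by $(1+X)(1+X^*)=1$.

\begin{definition}[ETR-HARM]
An instance has variables $X_1,\dots,X_n$ ranging over $(-1,\infty)$ and $m$ constraints, each of one of the forms
\begin{align*}
\theta X_j&\ge\theta\,(aX_i+bX_k+\gamma) &&\text{(a \emph{direct} constraint),}\\
\theta X_j^*&\ge\theta\,(aX_i^*+bX_k^*+\gamma) &&\text{(a \emph{conjugate} constraint).}
\end{align*}
Here $i<j<k$, the sign $\theta=\pm1$ gives the direction of the inequality, and $a,b,\gamma$ are rational with $a,b\in[\frac13,1]$. The question is whether the constraints have a common solution.
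\end{definition}

The name refers to the harmonic mean, which is what produces squares in the next proof.

\begin{lemma}\label{lem:harm}
Given an ETR-INV instance $\Phi$ and a rational $\eps\in(0,\frac14]$, we can compute in polynomial time an ETR-HARM instance $\Psi$ with the following properties.
\begin{enumerate}
\item The numbers $n$ and $m$ do not depend on $\eps$, and $|\gamma|\le2\eps$ in every constraint.
\item If $\Psi$ has a solution, then so does $\Phi$.
\item If $\Phi$ has a solution, then $\Psi$ has one with $|X_i|\le2\eps$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equation is a pair of inequalities, so we may use equations. For the moment we ignore the condition $i<j<k$ and allow a variable to be repeated within a constraint. Introduce a variable $\zero$ with $\zero=\zero+\zero$. It equals zero, and we use it to fill unused places in constraints.

For each variable $x$ of $\Phi$, take a variable $X$, standing for $\eps x$, with $X\ge\eps/2$ and $X\le 2\eps$. Translate $x=1$ as $X=\eps$, and $x+y=z$ as $Z=X+Y$.

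Given a variable $S$, we can add variables $T,U$ with
\[\zero=S+T,\qquad U^*=\tfrac12S^*+\tfrac12T^*.\]
These equations say that $T=-S$ and
\[\frac1{1+U}=\frac12\left(\frac1{1+S}+\frac1{1-S}\right)=\frac1{1-S^2},\]
that is, $U=-S^2$. To translate $xy=1$, add variables $S,D$ with $S=\frac12X+\frac12Y$ and $X=S+D$, create $U=-S^2$ and $V=-D^2$ as above, and require $V=U+\eps^2$. Since $V-U=S^2-D^2=XY$, this says that $XY=\eps^2$. If $X,Y\in[\eps/2,2\eps]$, then all the added variables have absolute value at most $2\eps$.

To restore the condition $i<j<k$, replace each variable $X$ by three copies $X^{(1)},X^{(2)},X^{(3)}$. Number all first copies before all second copies, and those before all third copies. The equations
\[X^{(2)}=\tfrac12X^{(1)}+\tfrac12X^{(3)},\qquad X^{(2)}=\tfrac13X^{(1)}+\tfrac23X^{(3)}\]
hold exactly when the three copies agree. In each earlier constraint, use a second copy on the left, and a first and a third copy on the right.
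\end{proof}

\section{Layout of the art gallery}\label{sec:arrange}

Fix an ETR-INV instance $\Phi$, let $n$ and $m$ be as in Lemma~\ref{lem:harm}, and put
\[N=2(n+1)(m+1),\qquad \delta=N^{-C},\]
where $C$ is a large absolute integer constant. Let $\Psi$ be the instance given by the lemma for $\eps=\delta^4$.

Throughout, $O(\delta^t)$ denotes a quantity of absolute value at most $N^{C_0}\delta^t$, where $C_0$ is a constant that depends neither on $\Phi$ nor on $C$. Thus $O(\delta^{t+1})$ is negligible compared with $\delta^t$ once $C$ is large. We make a fixed number of comparisons of this kind, so a single $C$ works for all instances.

\subsection{The room and the stations}

The \emph{room} is the rectangle $R=[-N,N]\times[0,4]$. Its \emph{floor} is the side $y=0$ and its \emph{ceiling} is the side $y=4$. Each of our $n+m$ guards will stay close to a point called its \emph{station}:
\begin{itemize}
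\item The variable $X_i$ has the station $v_i=(i,2)$.
\item The $\ell$th constraint has the station $(-\ell(n+1),1)$ if it is direct, and $(-\ell(n+1),3)$ if it is conjugate.
\end{itemize}
Join the station of each constraint to the stations of its three variables. We call these $3m$ lines the \emph{axes} (Figure~\ref{fig:main}, left). The \emph{foot} of an axis is the point where it meets the floor if the constraint is direct, or the ceiling if it is conjugate.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.42,yscale=0.85]
\draw[thick] (-13,0) rectangle (5,4);
\draw[gray] (1,2)--(-9,0) (2,2)--(-10,0) (3,2)--(-11,0);
\foreach \x in {1,2,3} \draw[very thick,red] (\x,1.85)--(\x,2.15);
\node[above] at (1,2.15) {\small $v_i$};
\node[above] at (2,2.11) {\small $v_j$};
\node[above] at (3,2.15) {\small $v_k$};
\node at (-4,1) {$\bullet$};
\node[above] at (-4,1.05) {\small $w$};
\node[below] at (-9,0) {\small $f_i$};
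\node[below] at (-10,0) {\small $f_j$};
\node[below] at (-11,0) {\small $f_k$};
\end{tikzpicture}
\hspace{0.8cm}
\begin{tikzpicture}[xscale=1.4,yscale=1.05]
\draw[thick] (-1.2,0)--(0,0)--(-0.4,-1)--(1.1,-1)--(1,0)--(2.3,0);
\draw[dashed] (-0.2,1)--(0.2,-1) (2,2)--(0.5,-1);
\node at (-0.2,1) {$\bullet$}; \node[above] at (-0.2,1.05) {\small $G$};
\node at (2,2) {$\bullet$}; \node[left] at (1.95,2) {\small $H$};
\node[above left] at (0,0) {\small $p$};
\node[below right] at (1,0) {\small $q$};
\node[below] at (-0.5,-1) {\small $z(\delta^2)$};
\node[below] at (1.25,-1) {\small $z(-\delta^2)$};
\end{tikzpicture}
\caption{Left: the three axes of a direct constraint. A tiny nook is attached next to each foot. Right: a nook, not to scale. The guard $G$ sees a right part of the back and $H$ sees a left part. Here the two parts overlap, so the nook is guarded.}
\label{fig:main}
\end{figure}

\begin{lemma}\label{lem:axes}
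The axis through a constraint station with abscissa $c$ and through $v_i$ has its foot at abscissa $f=2c-i$. These $3m$ numbers are distinct integers in $(-N,0)$, and none is the abscissa of a station. Every station other than the two that define an axis has horizontal distance at least $1$ from it.
\end{lemma}

\begin{proof}
By symmetry, consider a direct constraint. The axis is the line $x=(2c-i)+(i-c)y$. The number $f=-2\ell(n+1)-i$ lies in $(-N,0)$, determines $\ell$ and $i$, and is not a multiple of $n+1$. At heights $1$, $2$ and $3$, the axis passes through the integer points $(c,1)$, $v_i$ and $(2i-c,3)$. The last of these is not a station, because $2i-c>0$. All stations are integer points at these three heights, so the claim follows.
\end{proof}

\subsection{Pockets}

A \emph{pocket} in the floor is the convex hull of a segment $[p,q]\times\{0\}$ with $p<q$, called its \emph{mouth}, and a point or segment in the strip $-1\le y<0$, called its \emph{back}. If the back is a point, we call it the \emph{tip} and call the pocket a \emph{wedge}. If the back is an edge of the pocket, we call the pocket a \emph{nook}. Pockets in the ceiling are mirror images of these under $y\mapsto4-y$.

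Our gallery $P$ is the union of $R$ and a family of pairwise disjoint pockets. It is therefore a simple polygon, and all tips and backs lie on its boundary.

For $r\in\rr$ and a point $z=(x,y)$ with $y\ne0$, let
\[s_r(z)=\frac{x-r}{y}.\]
This is the inverse slope of the line through $(r,0)$ and $z$. It is an affine function of $r$. For $p<q$, any two distinct values of $s_p$ and $s_q$ determine a unique point, namely
\begin{equation}\label{eq:chart}
y=\frac{q-p}{s_p-s_q},\qquad x=p+y\,s_p.
\end{equation}
In particular, $s_p>s_q$ above the floor and $s_p<s_q$ below it.

\begin{lemma}\label{lem:visibility}
Consider a pocket in the floor with mouth $[p,q]\times\{0\}$. A point $g$ in the interior of $R$ sees a point $z$ of the pocket below the floor if and only if
\begin{equation}\label{eq:see}
s_p(z)\le s_p(g)\quad\text{and}\quad s_q(g)\le s_q(z).
\end{equation}
If guards in the interior of $R$ see the whole back, then they see the whole pocket.
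\end{lemma}

\begin{proof}
The room and the pocket are convex, and the pockets are disjoint. So $g$ sees $z$ exactly when the segment $gz$ crosses the floor in the mouth. The function $r\mapsto s_r(g)-s_r(z)$ is strictly decreasing and vanishes at the abscissa of the crossing. This gives \eqref{eq:see}.

Each point of the pocket lies on a segment $uz$ with $u$ in the mouth and $z$ in the back. If $g$ sees $z$, then the segment from $g$ to any point of $uz$ meets the floor between $u$ and the crossing of $gz$. That is in the mouth, so $g$ sees all of $uz$.
\end{proof}

\subsection{Guard regions}

Let $\eta=\delta^3$. A station $(c,y_0)$ receives the following wedges.
\begin{itemize}
\item Every station has a \emph{slanted} wedge in the floor. Its tip is $(c+\frac18,-1)$, and its sides point towards $(c,y_0-\eta)$ and $(c,y_0+\eta)$.
\item A constraint station also has a wedge with tip $(c,-1)$ and mouth $[c-\eta,c+\eta]\times\{0\}$.
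\item A variable station also has a wedge with tip $(c,-1)$ and mouth $[c,c+\eta]\times\{0\}$, and a wedge with tip $(c,5)$ and mouth $[c-\eta,c]\times\{4\}$.
\end{itemize}
The \emph{cone} of a wedge is the set of points with $-1\le y\le5$ on the rays from its tip through its mouth. Every point of $P$ that sees the tip lies in the cone. The \emph{guard region} of a station is the intersection of the cones of its wedges.

The slanted cone consists of the points with $-1\le y\le 5$ that satisfy
\begin{equation}\label{eq:cone}
y+1=(y_1+1)\bigl(1-8(x-c)\bigr)\quad\text{for some }y_1\in[y_0-\eta,\,y_0+\eta].
\end{equation}
As $y_0\ge1$, we get $|x-c|\le\frac13$ on this cone, and $x-c>\frac1{20}$ on the slanted wedge itself. On the other cones we have $|x-c|\le6\eta$. So the cones of a station lie in its \emph{column} $|x-c|\le\frac13$. The columns are disjoint, and so are the wedges.

All remaining pockets will be nooks, one within distance $O(\delta)$ of each foot. By Lemma~\ref{lem:axes}, they are disjoint from each other and from the wedges.

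\begin{lemma}\label{lem:regions}
\leavevmode
\begin{enumerate}
\item The guard region of $v_i$ is the segment $\{i\}\times[2-\delta^3,2+\delta^3]$. The guard region of a constraint station lies within distance $O(\delta^3)$ of it and contains all points within distance $O(\delta^4)$ of it.
\item A set of at most $n+m$ guards sees all the tips if and only if it consists of one guard in each guard region.
\end{enumerate}
\end{lemma}

\begin{proof}
The two unslanted cones of $v_i$ meet exactly along the line $x=i$, and the slanted cone cuts the stated segment out of this line. In the region of a constraint station we have $|x-c|\le6\eta$, so $y=y_0+O(\eta)$ by \eqref{eq:cone}. Conversely, a point within distance $O(\delta^4)$ of that station lies in the unslanted cone and satisfies \eqref{eq:cone} with $y_1=y_0+O(\delta^4)$.

If all tips are seen, then each of the $n+m$ columns contains a guard, and hence exactly one. Only this guard can see the tips in its column, so it lies in the guard region. Conversely, a guard in a guard region is in the interior of $R$ and sees each tip of its station through the mouth of the wedge.
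\end{proof}

A guard $g=(i,y)$ in the region of $v_i$ \emph{encodes} the value $X=4/y-2$, which is $O(\delta^3)$. The station itself encodes $0$, and every value that is $O(\delta^4)$ is encoded by a point of the region. Since $1/y=\frac12+\frac X4$,
\begin{equation}\label{eq:value}
s_r(g)=s_r(v_i)+\frac{i-r}{4}\,X\qquad\text{for all }r.
\end{equation}
Moreover $1+X=(4-y)/y$. Hence \emph{the reflection $y\mapsto4-y$ replaces $X$ by $X^*$}. This is the only source of nonlinear constraints in the construction.

\section{Construction of the nooks}\label{sec:nooks}

The next lemma ties one variable to one coordinate of a constraint guard. The idea is to parametrize the back of the nook by the value of the variable.

\begin{lemma}\label{lem:nook}
Let $w=(c,1)$ be the station of a direct constraint involving $X_i$, and let $(f,0)$ be the foot of the axis through $w$ and $v_i$. Let $\theta=\pm1$ and $r=f+\theta\delta$, and let $\lambda,\mu$ be rationals with $\frac13\le\lambda\le N$ and $|\mu|\le2\delta^4$. There is a nook within distance $O(\delta)$ of the foot with the following property.

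Place one guard in each guard region. Let $h$ be the guard of $w$, and let the guard $g$ of $v_i$ encode $X$. Then the whole back of the nook is seen if and only if
\[\theta\,\bigl(s_r(h)-s_r(w)\bigr)\ge\theta\,(\lambda X+\mu).\]
\end{lemma}

\begin{proof}
Let $r'=r+\theta\delta^2$. The mouth is $[p,q]\times\{0\}$, where $\{p,q\}=\{r,r'\}$. The back consists of the points $z(t)$, $-\delta^2\le t\le\delta^2$, defined by
\begin{equation}\label{eq:back}
s_r(z(t))=s_r(w)+\lambda t+\mu,\qquad s_{r'}(z(t))=s_{r'}(v_i)+\frac{i-r'}{4}\,t.
\end{equation}
Both right-hand sides are strictly increasing in $t$, because $\lambda>0$ and $r'<0$.

\medskip\noindent\emph{This defines a nook.}
Write the axis as $x=f+\sigma y$. Then $s_r(w)=\sigma-\theta\delta$ and $s_{r'}(v_i)=\sigma-\theta(\delta+\delta^2)/2$. We have $(p,q)=(r,r')$ if $\theta=1$, and $(p,q)=(r',r)$ if $\theta=-1$. In both cases,
\begin{equation}\label{eq:gap}
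s_p(z(t))=\sigma+O(\delta),\qquad s_q(z(t))=s_p(z(t))+\frac\delta2+O(\delta^2).
\end{equation}
By \eqref{eq:chart}, the point $z(t)$ has $y=-2\delta+O(\delta^2)$ and $x=f+O(\delta)$. Its coordinates are quotients of affine functions of $t$ with a common nonvanishing denominator, so it traces out a segment $AB$ below the floor. For any point $\hat\rho=(\rho,0)$,
\[\det(A-\hat\rho,\,B-\hat\rho)=y_Ay_B\,\bigl(s_\rho(A)-s_\rho(B)\bigr).\]
By monotonicity, this has the same nonzero sign for $\rho=p$ and $\rho=q$. So the mouth lies strictly on one side of the line through $A$ and $B$, and $AB$ is an edge of the pocket.

\medskip\noindent\emph{Only $g$ and $h$ can see the back.}
Suppose that the guard of a station $u$ sees some $z(t)$. At this guard, both $s_p$ and $s_q$ equal $s_f(u)+O(\delta)$. So \eqref{eq:see} and \eqref{eq:gap} give $s_f(u)=\sigma+O(\delta)$. This says that $u$ has horizontal distance $O(\delta)$ from the axis. By Lemma~\ref{lem:axes}, $u$ is $w$ or $v_i$.

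\medskip\noindent\emph{What $g$ and $h$ see.}
Put
\[t_g=X,\qquad t_h=\frac{s_r(h)-s_r(w)-\mu}{\lambda}.\]
Both numbers are $O(\delta^3)$, so they lie in $(-\delta^2,\delta^2)$. By \eqref{eq:value} and \eqref{eq:back}, we have $s_{r'}(g)=s_{r'}(z(t_g))$ and $s_r(h)=s_r(z(t_h))$. Let $(G,H)=(h,g)$ if $\theta=1$, and $(G,H)=(g,h)$ if $\theta=-1$ (Figure~\ref{fig:main}, right). In both cases,
\[s_p(G)=s_p(z(t_G)),\qquad s_q(H)=s_q(z(t_H)).\]
Along the back, $s_p$ and $s_q$ vary by only $O(\delta^2)$. Since $G$ and $H$ are above the floor, \eqref{eq:gap} gives, for every $t$,
\[s_q(G)<s_p(G)<s_q(z(t)),\qquad s_p(z(t))<s_q(H)<s_p(H).\]
So for each of the two guards, one of the conditions in \eqref{eq:see} always holds. The other condition says that $G$ sees $z(t)$ exactly when $t\le t_G$, and that $H$ sees $z(t)$ exactly when $t\ge t_H$. The whole back is therefore seen if and only if $t_H\le t_G$. This is the inequality $\theta t_h\ge\theta X$, as claimed.
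\end{proof}

\section{The constraint gadget}\label{sec:gadget}

\subsection{One linear inequality}

\begin{lemma}\label{lem:gadget}
For each constraint of $\Psi$ there are three nooks, one within distance $O(\delta)$ of each of its feet, with the following properties. Place one guard in each guard region.
\begin{enumerate}
\item If the three backs are completely seen, then the encoded values satisfy the constraint.
\item If the encoded values satisfy the constraint and have absolute value at most $2\delta^4$, then the guard of this constraint can be moved within its region so that the three backs are completely seen, wherever the other constraint guards stand in their regions.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a direct constraint $\theta X_j\ge\theta(aX_i+bX_k+\gamma)$, with station $w=(c,1)$ and guard $h$. Its feet have the abscissae $f_\nu=2c-\nu$ for $\nu=i,j,k$. Put
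\[r_i=f_i+\theta\delta,\qquad r_j=f_j-\theta\delta,\qquad r_k=f_k+\theta\delta,\qquad D_\nu=s_{r_\nu}(h)-s_{r_\nu}(w).\]
Then $r_j=\alpha r_i+\beta r_k$, where
\[\alpha=\frac{k-j-2\theta\delta}{k-i},\qquad\beta=\frac{j-i+2\theta\delta}{k-i},\qquad\alpha+\beta=1.\]
Because $i<j<k$, both $\alpha$ and $\beta$ lie in $[\frac1{2n},1]$. Because $s_r$ is affine in $r$,
\begin{equation}\label{eq:affine}
D_j=\alpha D_i+\beta D_k.
\end{equation}
Apply Lemma~\ref{lem:nook} with sign $\theta$ for $i$ and $k$, and with sign $-\theta$ for $j$, to get three nooks with the conditions
\begin{equation}\label{eq:three}
\theta D_i\ge\theta\,\frac a\alpha X_i,\qquad\theta D_k\ge\theta\,\frac b\beta X_k,\qquad\theta D_j\le\theta\,(X_j-\gamma).
\end{equation}
The coefficients $a/\alpha$, $b/\beta$ and $1$ lie in $[\frac13,N]$, and $|\gamma|\le2\delta^4$, as that lemma requires.

If \eqref{eq:three} holds, then \eqref{eq:affine} gives $\theta(X_j-\gamma)\ge\theta D_j\ge\theta(aX_i+bX_k)$. This proves the first claim.

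For the second, use \eqref{eq:chart} with $p=r_k$ and $q=r_i$ to choose $h=(x,y)$ so that the first two conditions of \eqref{eq:three} hold with equality. The third then follows from \eqref{eq:affine} and the constraint. We have $D_i,D_k=O(\delta^4)$ and $r_i-r_k=k-i\ge2$, so
\[y=\frac{r_i-r_k}{r_i-r_k+D_k-D_i}=1+O(\delta^4),\qquad x=r_k+y\,(c-r_k+D_k)=c+O(\delta^4).\]
By Lemma~\ref{lem:regions}, $h$ lies in its guard region.

For a conjugate constraint, reflect the picture by $y\mapsto4-y$, make the same construction, and reflect back. The statements of Lemmas~\ref{lem:axes} and~\ref{lem:regions} are unchanged by the reflection, while each encoded value $X$ becomes $X^*$. Also, $X=O(\delta^4)$ implies $X^*=O(\delta^4)$. So the same proof applies.
\end{proof}

\subsection{Completing the proof}

Let $P$ be the room together with the wedges of Section~\ref{sec:arrange} and the nooks of Lemma~\ref{lem:gadget}. We have seen that these pockets are disjoint, so $P$ is a simple polygon. It has $9n+18m+4$ vertices. Each coordinate is obtained by a bounded number of arithmetic operations from $\delta$, the coefficients of $\Psi$, and integers of absolute value at most $N$. So the vertices are rational, and $P$ can be computed from $\Phi$ in polynomial time.

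\begin{lemma}\label{lem:final}
If at most $n+m$ guards see the whole boundary of $P$, then $\Phi$ has a solution. If $\Phi$ has a solution, then there are $n+m$ guards that see all of $P$.
\end{lemma}

\begin{proof}
Suppose that at most $n+m$ guards see the boundary. They see all tips, so by Lemma~\ref{lem:regions} there is exactly one in each guard region. They also see the backs of all nooks, so by Lemma~\ref{lem:gadget} the encoded values solve $\Psi$. By Lemma~\ref{lem:harm}, $\Phi$ has a solution.

Conversely, if $\Phi$ has a solution, then $\Psi$ has one with all $|X_i|\le2\delta^4$. Place the variable guards so that they encode it, and place each constraint guard as in Lemma~\ref{lem:gadget}. Now all tips and backs are seen, so all pockets are seen by Lemma~\ref{lem:visibility}. The room is convex, so any one of the guards sees all of it.
\end{proof}

For membership in $\exists\rr$ we use the following criterion.

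\begin{theorem}[Erickson, van der Hoog and Miltzow \cite{EHM}]\label{thm:verify}
A decision problem is in $\exists\rr$ if and only if its yes-instances can be verified in polynomial time on a real RAM, given a certificate consisting of polynomially many real numbers.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness follows from Theorem~\ref{thm:inv} and Lemma~\ref{lem:final}.

The vertices of a polygon see its whole boundary, so for membership we may assume that $\kappa$ is less than the number of vertices. The certificate lists the guards, and we check that they lie in the polygon. Cut each edge at every point where it is crossed by a line through a guard and a vertex. This leaves polynomially many open pieces. A guard collinear with a piece sees all of it or none of it. The same is true of every other guard, since the open angle that the piece subtends at the guard contains no vertex. The set of points seen by the guards is closed, so it is enough to check that the midpoint of each piece is seen. This takes polynomial time on a real RAM.
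\end{proof}

\section{Conclusions}

In Lemma~\ref{lem:final}, the guards obtained from a solution see the interior of $P$ as well as its boundary. So the same polygons prove that the point-point variant is $\exists\rr$-hard, which is the hardness result of \cite{AAM}. The construction in \cite{Stade} also has this property.

Our reduction says nothing about the boundary-point variant, since all of our guards stand in the interior of the room. It would be interesting to know whether two linear systems, in two different projective coordinate systems, also give a short proof for that variant.

\end{document}
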